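\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\title[Sharp Gaussian comparison for Riesz kernels]{Riesz kernels of hyperbolic polynomials:\\ the sharp Gaussian comparison and a uniform saddle-point expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Wei proved that for $\alpha\ge4096n^2$ the Riesz kernel of a complete hyperbolic polynomial in $n$ variables is positive, and that its value and logarithmic curvature agree with the Gaussian predictions up to relative errors $O(n^2/\alpha)$. We find the optimal form of both estimates. For $\alpha$ at least a constant multiple of $n$, the largest possible logarithmic error in the value is $(n^2-1)/(8\alpha)+O(n^3/\alpha^2)$, and the relative error in the curvature is $O(n/\alpha)$. In the same range the logarithm of the kernel has a uniform expansion to all orders, which determines the kernel up to an exponentially small relative error. The dimension enters only through a Gaussian fourth moment of the characteristic roots. If the dual variety of the hypersurface has dimension $\delta$, then positivity, strict log-concavity and the expansion already hold from an exponent of order $\sqrt{n(\delta+1)}$.
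\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $p$ be a homogeneous hyperbolic polynomial of degree $m$ in $n\ge2$ variables, positive on its hyperbolicity cone $C$. We assume that $p$ is complete, meaning that $\overline C$ contains no line. For $\alpha>0$ the function $p^{-\alpha}$ is the Laplace transform of a distribution $q_\alpha$ supported in the dual cone $K=C^*$. This is the Riesz kernel of G\aa rding \cite{Garding,ABG}, and it is a positive measure exactly when $p^{-\alpha}$ is completely monotone on $C$ \cite[Theorem~2.2]{SS}. We ask for which exponents, and how accurately, the kernel is described by the saddle point of its inverse Laplace integral.

The existence of a completely monotone negative power was raised by Scott and Sokal \cite{SS}. Positivity of $q_\alpha$ for large $\alpha$ was conjectured by Micha{\l}ek, Sturmfels, Uhler and Zwiernik \cite[Conjecture~3.5]{MSUZ}, and proved for elementary symmetric polynomials by Kozhasov, Micha{\l}ek and Sturmfels \cite[Theorem~6.4]{KMS}. Wei \cite{Wei} settled the conjecture in a quantitative form. Write $H_p=-D^2\log p$. Each $y\in\operatorname{int}K$ equals $\alpha\nabla\log p(e)$ for exactly one $e\in C$, and the Gaussian approximation at this saddle is
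\[
 Q_\alpha(y)=\frac{\exp\langle e,y\rangle}{(2\pi\alpha)^{n/2}\,p(e)^\alpha\sqrt{\det H_p(e)}}.
\]
For $\alpha\ge4096n^2$, Theorem~1.1 of \cite{Wei} gives $|q_\alpha/Q_\alpha-1|\le512n^2/\alpha$, and it compares $-D^2\log q_\alpha(y)$ with $\alpha^{-1}H_p(e)^{-1}$ up to a relative error $2048n^2/\alpha$.

The ratio $q_\alpha/Q_\alpha$ need not be close to one when $\alpha$ is of smaller order than $n^2$, so we study its logarithm. Given $e\in C$, define the characteristic roots and their power sums by
\[
 p(e+tx)=p(e)\prod_{j=1}^m(1+t\lambda_j(x)),\qquad S_k(x)=\sum_j\lambda_j(x)^k.
\]
Each $S_k$ is a homogeneous polynomial of degree $k$, and $S_2$ is the positive definite form $H_p(e)$. Let $G$ be a centered Gaussian vector with covariance $H_p(e)^{-1}$, and put
\begin{equation}\label{eq:kappa}
 \kappa_p(e)=\max\bigl\{1,\ (\E S_4(G))^{1/2}\bigr\}.
\end{equation}
Since $S_4\le S_2^2$, we always have $\kappa_p(e)\le n+1$. Our main result depends on $p$ and $n$ only through this number.

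\begin{theorem}\label{thm:main}
There is an absolute constant $A$ with the following property. Let $p$ be a complete hyperbolic polynomial, let $e\in C$, and put $\kappa=\kappa_p(e)$. Suppose that
\[
 \alpha\ge A\kappa,\qquad y=\alpha\nabla\log p(e).
\]
Then $q_\alpha$ is a $C^2$ function and $q_\alpha(y)>0$. There are real numbers $a_j$, depending only on $p$ and $e$, with $|a_j|\le(A(\kappa+j))^{j+1}$, such that
\begin{equation}\label{eq:expansion}
 \biggl|\log\frac{q_\alpha(y)}{Q_\alpha(y)}-\sum_{j=1}^N\frac{a_j}{\alpha^j}\biggr|
 \le\alpha\left(\frac{A(\kappa+N)}{\alpha}\right)^{N+2}
\end{equation}
for every integer $N\ge0$ with $A(\kappa+N)\le\alpha$. Moreover,
\begin{equation}\label{eq:curvature}
 \Bigl(1-\frac{A\kappa}\alpha\Bigr)\frac{H_p(e)^{-1}}\alpha
 \preceq-D^2\log q_\alpha(y)
 \preceq\Bigl(1+\frac{A\kappa}\alpha\Bigr)\frac{H_p(e)^{-1}}\alpha.
\end{equation}
\end{theorem}

The case $N=0$ gives $q_\alpha/Q_\alpha=\exp O(\kappa^2/\alpha)$. If $\alpha\ge4A\kappa$, the choice $N=\lfloor\alpha/(4A)\rfloor$ makes the error in \eqref{eq:expansion} at most $\alpha2^{-\alpha/(4A)}$. The kernel is thus determined to exponential accuracy even where it differs from $Q_\alpha$ by a factor exponential in $n$. The curvature error is $O(n/\alpha)$, a factor $n$ smaller than in \cite{Wei}. The Lorentz polynomial shows that this order is optimal, as are the order $n^{j+1}$ of $a_j$ and the order $n$ of the threshold.

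The coefficient $a_1$ was computed in \cite[Proposition~12.2]{Wei}, with a remainder depending on $p$ and $e$. Because our remainder is uniform, an extremal problem for $a_1$ gives the best constant in the Gaussian comparison in each dimension.

\begin{theorem}[The sharp Gaussian comparison]\label{thm:sharp}
For every complete hyperbolic $p$ of degree $m$ and every $e\in C$,
\begin{equation}\label{eq:a1-range}
 -\frac{n^2(n+2)}{4(2n+7)}\le a_1\le\frac{n^2-1}8-\frac{6n^2-6n+1}{12m}.
\end{equation}
The upper bound is attained for all $n,m\ge2$. For $\alpha\ge A(n+2)$,
\begin{equation}\label{eq:sharp}
 \sup_{p,\,y}\ \biggl|\log\frac{q_\alpha(y)}{Q_\alpha(y)}\biggr|
 =\frac{n^2-1}{8\alpha}+O\Bigl(\frac{n^3}{\alpha^2}\Bigr),
\end{equation}
where $p$ ranges over the complete hyperbolic polynomials in $n$ variables, $y$ ranges over $\operatorname{int}K$, and the implied constant is absolute.
\end{theorem}

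The parameter $\kappa$ can be much smaller than $n$ on the whole cone. Let $\delta$ be the largest dimension of the projective dual of an irreducible component of $\{p=0\}$, so that $0\le\delta\le n-2$.

\begin{theorem}[Dependence on the dual variety]\label{thm:dual}
For every $e\in C$ we have $\kappa_p(e)^2\le3n(\delta+1)$. Hence, if $\alpha>A\sqrt{3n(\delta+1)}$, the conclusions of Theorem~\ref{thm:main} hold at every $y\in\operatorname{int}K$. In particular $q_\alpha$ is positive and strictly log-concave there, and $p^{-\alpha}$ is completely monotone on $C$.
\end{theorem}

We start from the normalization at the saddle used in \cite{Wei}. In our range the phase of the integrand is large, and the integral can be exponentially smaller than the integral of the modulus. We therefore compare the oscillatory moments with one another. Integration by parts bounds a moment of degree $k$ by a small multiple of the moments of degree $k-2$, together with moments of higher degree. A maximum principle in the degree then controls all of them by two quantities: the integral itself, and one absolute moment of degree proportional to $\alpha$. A change of variables shows that the latter is exponentially small.

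Several of these ideas have precedents. Corrections to high-dimensional Laplace and Fourier integrals are placed in the exponent by Shun and McCullagh \cite{SM}, Barvinok and Hartigan \cite{BH}, and Isaev and McKay \cite{IM}. Closing a hierarchy of integration-by-parts identities by a contraction is the perturbative Schwinger--Dyson method, as used by Guionnet and Maurel-Segala \cite{GM}. The change of variables follows the pattern of Barthe's transport proof of the Brascamp--Lieb inequality \cite{Barthe}.

We do not determine the exact positivity threshold. It is natural to expect that the Lorentz value $(n-2)/2$ suffices for every hyperbolic polynomial, but our method, whose constant $A$ is large and has not been optimized, does not decide this.

Section~\ref{sec:background} collects inequalities for characteristic roots and for polynomials. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:consequences} deduces the other two theorems. Section~\ref{sec:examples} contains the examples that establish optimality.

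\section{Characteristic roots and polynomial inequalities}\label{sec:background}
Fix $e\in C$ and write $\kappa=\kappa_p(e)$. All our statements are invariant under linear changes of coordinates, so we assume that $H_p(e)=I$. Then $S_2(x)=|x|^2$, and $G$ is a standard Gaussian vector. On $\CC^n$ we write $z\cdot w$ for the bilinear product and $|z|$ for the Hermitian norm. Implied constants are absolute unless stated otherwise.

\subsection{Sums over the roots}
By the theorem of Helton and Vinnikov \cite{HV}, in the form recorded in \cite[Lemma~6.1]{Wei}, for any $x,w\in\R^n$ there are real symmetric $m\times m$ matrices $X,Y$ with
\begin{equation}\label{eq:slice}
 p(e+sx+tw)=p(e)\det(I+sX+tY).
\end{equation}
The roots of $sx+tw$ are then the eigenvalues of $sX+tY$. We may take $X=\operatorname{diag}(\lambda_j(x))$, and we have $\sum_{j,k}Y_{jk}^2=|w|^2$.

Let $\phi$ be analytic near the roots of $x$. By Cauchy's formula, $T_\phi=\sum_j\phi(\lambda_j)$ is analytic near $x$. The derivative formulas for matrix functions \cite[Chapter~V]{Bhatia} give
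\begin{equation}\label{eq:DK}
 D_wT_\phi(x)=\sum_j\phi'(\lambda_j)Y_{jj},\qquad
 D_w^2T_\phi(x)=\sum_{j,k}\phi'[\lambda_j,\lambda_k]\,Y_{jk}^2,
\end{equation}
where square brackets denote a divided difference. The first formula and Cauchy--Schwarz imply
\begin{equation}\label{eq:gradient}
 |\nabla T_\phi(x)|^2\le\sum_j|\phi'(\lambda_j(x))|^2.
\end{equation}
For complex-valued $\phi$ this follows by adding the real and imaginary parts.

\subsection{The quartic norm}
For real $x$ put $\|x\|=S_4(x)^{1/4}$. On each slice \eqref{eq:slice} this is the Schatten $4$-norm, so it is a norm on $\R^n$. It satisfies $\|x\|\le|x|$ and $\E\|G\|^2\le\kappa$. H\"older's inequality for matrices gives
\[
 \tfrac12\bigl(S_4(x+w)+S_4(x-w)\bigr)\le\|x\|^4+6\|x\|^2\|w\|^2+\|w\|^4,
\]
and hence the uniform smoothness inequality (compare \cite{BCL})
\begin{equation}\label{eq:smooth}
 \tfrac12\bigl(\|x+w\|^2+\|x-w\|^2\bigr)\le\|x\|^2+3\|w\|^2.
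\end{equation}

We extend the norm to a complex norm on $\CC^n$ by
\[
 \|z\|^2=\frac1\pi\int_0^{2\pi}\|z_\theta\|^2\,d\theta,\qquad z_\theta=\re\bigl(\exp(i\theta)z\bigr).
\]
Both $\|z\|\le|z|$ and \eqref{eq:smooth} persist under this integration. From $\re z=\pi^{-1}\int_0^{2\pi}z_\theta\cos\theta\,d\theta$ we get $\|\re z\|\le\|z\|$, and therefore $\|z_\theta\|\le\|z\|$ for all $\theta$. A homogeneous polynomial map $F$ of degree $k$ satisfies
\[
 F(z)=\frac{2^k}{2\pi}\int_0^{2\pi}\exp(-ik\theta)F(z_\theta)\,d\theta.
\]
Thus a bound $|F(x)|\le\|x\|^k$ on $\R^n$ implies $|F(z)|\le2^k\|z\|^k$ on $\CC^n$.

Put $P_j=\nabla S_{j+1}/(j+1)$, so that $P_1(z)=z$. By \eqref{eq:gradient}, $|P_j(x)|^2\le S_{2j}(x)$ for real $x$. It follows that
\begin{equation}\label{eq:powers}
 |P_j(z)|\le2^j\|z\|^j\quad(j\ge2),\qquad |S_k(z)|\le2^k\|z\|^k\quad(k\ge4),
\end{equation}
and the powers of two can be omitted when $z$ is real or purely imaginary.

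\subsection{Two inequalities of Bernstein type}
For a homogeneous polynomial $F$ on $\CC^n$, write $\|F\|=\sup_{\|z\|\le1}|F(z)|$. The second estimate below is where $\kappa$ takes the place of the dimension.

\begin{lemma}\label{lem:bernstein}
If $F$ is homogeneous of degree $k\ge1$, then
\[
 |\nabla F(z)\cdot w|\le3k\|F\|\,\|z\|^{k-1}\|w\|,\qquad
 \|\Delta F\|\le9k(\kappa+k)\|F\|.
\]
\end{lemma}
\begin{proof}
Normalize $\|F\|=\|z\|=\|w\|=1$. The first bound is Cauchy's estimate for $t\mapsto F(z+tw)$ on the circle $|t|=1/k$.

For the second, consider the polynomial $f(t)=\E F(z+tG)$, which has $f''(0)=\Delta F(z)$. Fix $t\in\CC$ and set $V=\|z+tG\|$. By \eqref{eq:smooth} and the symmetry of $G$, we have $\E V^2\le1+3\kappa|t|^2$, so $\E V\le1+\frac32\kappa|t|^2$. Also $V$ is a $|t|$-Lipschitz function of $G$. Gaussian concentration \cite{Ledoux} gives $\E\exp(k(V-\E V))\le\exp(k^2|t|^2/2)$, and thus
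\[
 |f(t)|\le\E V^k\le\E\exp(k(V-1))\le\exp\bigl(\tfrac12k(3\kappa+k)|t|^2\bigr).
\]
Cauchy's estimate on $|t|^2=2/(k(3\kappa+k))$ yields $|f''(0)|\le3k(3\kappa+k)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
The point $e$ stays fixed in this section, while $\alpha$ varies.

\subsection{The normalized integral}
On the tube over $C-e$ define
\[
 u(z)=S_1(z)-\log\frac{p(e+z)}{p(e)},\qquad u(0)=0.
\]
For real $\xi$ we have $u(i\xi)=\sum_j\bigl(i\lambda_j(\xi)-\log(1+i\lambda_j(\xi))\bigr)$. Put
\[
 W(\xi)=\Bigl(\frac\alpha{2\pi}\Bigr)^{n/2}\exp\bigl(\alpha u(i\xi)\bigr),\qquad
 \Lambda(F)=\int_{\R^n}F(i\xi)W(\xi)\,d\xi,
\]
and $s=s(\alpha)=\Lambda(1)$. The Fourier transform of $\exp(-\langle e,\cdot\rangle)q_\alpha$ is $p(e+i\xi)^{-\alpha}$. So if $|\xi|^2W$ is integrable, then $q_\alpha$ is a $C^2$ function, and with $y=\alpha\nabla\log p(e)$,
\begin{equation}\label{eq:inversion}
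 q_\alpha(y+h)=Q_\alpha(y)\exp(e\cdot h)\,\Lambda\bigl(\exp(h\cdot z)\bigr)\qquad(h\in\R^n).
\end{equation}
In particular $s=q_\alpha(y)/Q_\alpha(y)$. It is real because $W(-\xi)=\overline{W(\xi)}$. Since $|\exp(\alpha u(i\xi))|\le(1+|\xi|^2)^{-\alpha/2}$, rescaling $\xi$ by $\sqrt\alpha$ and applying dominated convergence shows that
\begin{equation}\label{eq:limit}
 s(\alpha)\longrightarrow1\qquad(\alpha\to\infty).
\end{equation}

Write the Taylor expansion of the gradient as
\[
 \nabla u=\sum_{j=1}^{l-1}(-1)^{j-1}P_j+R_l\qquad(l\ge2),
\]
so that $\nabla u=z+R_2$. Up to a factor of modulus one, $R_l(i\xi)$ is the gradient of $T_\phi(\xi)$ with $\phi'(t)=(it)^l/(1+it)$. Hence \eqref{eq:gradient} gives
\begin{equation}\label{eq:remainder}
 |R_l(i\xi)|\le\|\xi\|^l\qquad\text{for all }\xi\in\R^n.
\end{equation}

\subsection{An absolute moment of high degree}
When $\alpha<n$, even the convergence of $\Lambda(1)$ needs proof. The next lemma supplies it, and it is the only quantitative estimate of $|W|$ that we use.

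\begin{lemma}\label{lem:tail}
There are absolute constants $0<\varepsilon<10^{-5}$ and $A_0$ such that, for $\alpha\ge A_0\kappa$, the integer $L=\lceil\varepsilon\alpha\rceil$ is at least $5$ and
\[
 \int_{\R^n}(1+|w\cdot\xi|)\,\|\xi\|^L\,|W(\xi)|\,d\xi\le80^{-L}
\]
for every real $w$ with $|w|\le1$.
\end{lemma}
\begin{proof}
Let $\ell(t)=\log(1+t^2)$ and $\nu=\nu(\xi)=\bigl(\sum_j\ell(\lambda_j(\xi))^2\bigr)^{1/2}$. Convexity of the exponential gives $\lambda_j^2\le\ell(\lambda_j)(\exp\nu-1)/\nu$, and so
\begin{equation}\label{eq:nu}
 \|\xi\|^2\le\exp\nu-1.
\end{equation}
We change variables by $\eta=\nabla T_\phi(\xi)$, where $\phi'=\arctan$. By \eqref{eq:DK}, the Jacobian matrix $M=D^2T_\phi(\xi)$ is positive definite, so the map is injective. By \eqref{eq:gradient} and the inequality $|t-\arctan t|\le t^2$,
\begin{equation}\label{eq:eta}
 |\eta|^2\le\sum_j\arctan^2\lambda_j,\qquad|\xi-\eta|\le\|\xi\|^2.
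\end{equation}

We first bound $\det M$ from below. Choose $\psi$ with $\psi''=\ell$. Since $\phi''=\exp(-\ell)$, Jensen's inequality gives $\phi'[a,b]\ge\exp(-\psi'[a,b])$. For a real direction $v$ with $|v|=1$, the weights $Y_{jk}^2$ in \eqref{eq:DK} sum to one. A second use of Jensen's inequality therefore gives $-\log M[v,v]\le D_v^2T_\psi(\xi)$. Summing over an orthonormal eigenbasis of $M$, we obtain
\[
 -\log\det M\le\Delta T_\psi(\xi)=\E D_G^2T_\psi(\xi).
\]
Now $\psi'[a,b]\le\ell(a)+\ell(b)$. On the slice for $(\xi,v)$, with $v$ arbitrary, this yields $D_v^2T_\psi(\xi)\le2\tr(\ell(X)Y^2)\le2\nu\|v\|^2$. Consequently
\begin{equation}\label{eq:jacobian}
 \det M\ge\exp(-2\kappa\nu).
\end{equation}

The function $\ell(t)-\arctan^2t$ is even and strictly increasing for $t>0$. It is asymptotic to $t^4/6$ at zero and to $\ell(t)$ at infinity. It is thus at least $2c_0\ell(t)^2/(1+\ell(t))$ for an absolute $c_0>0$. As $\re u(i\xi)=-\frac12\sum_j\ell(\lambda_j)$, we deduce from \eqref{eq:eta} that
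\[
 |W(\xi)|\le\Bigl(\frac\alpha{2\pi}\Bigr)^{n/2}\exp\Bigl(-\frac{\alpha|\eta|^2}2-\frac{c_0\alpha\nu^2}{1+\nu}\Bigr).
\]
By \eqref{eq:nu} and \eqref{eq:eta}, we also have $1+|w\cdot\xi|\le(1+|w\cdot\eta|)\exp\nu$. The Gaussian mean of $1+|w\cdot\eta|$ is at most $2$ when $\alpha\ge1$. Using \eqref{eq:jacobian} to pass to the variable $\eta$, we bound the integral in the lemma by
\[
 \sup_{\nu\ge0}\ 2(\exp\nu-1)^{L/2}\exp\Bigl(3\kappa\nu-\frac{c_0\alpha\nu^2}{1+\nu}\Bigr).
\]

Define $\nu_0$ by $\exp\nu_0-1=200^{-2}$, and put $2c_1=c_0\nu_0/(1+\nu_0)$. For $\nu\le\nu_0$ the expression is at most $2\cdot200^{-L}\exp(3\kappa)$. For $\nu\ge\nu_0$ it is at most $2\exp(-c_1\nu_0\alpha)$, provided $L/2+3\kappa\le c_1\alpha$. Choosing first $\varepsilon$ small and then $A_0$ large ensures this proviso and makes both bounds at most $80^{-L}$.
\end{proof}

From now on $\alpha>A_0\kappa$ and $L=\lceil\varepsilon\alpha\rceil$. Then $W$ has finite moments up to order $L$, so \eqref{eq:inversion} holds. Since $|\nabla u(i\xi)|\le|\xi|$ by \eqref{eq:gradient}, we may also integrate by parts:
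\begin{equation}\label{eq:parts}
 \Lambda\bigl(\alpha^{-1}\dv Z+Z\cdot\nabla u\bigr)=0
\end{equation}
for every polynomial vector field $Z$ of degree less than $L$.

\subsection{A maximum principle in the degree}
For $0\le k<L$, let $\HH_k$ be the space of homogeneous polynomials of degree $k$, with the norm of Lemma~\ref{lem:bernstein}. Let $\HH_L$ be the space of continuous functions $F$ on $i\R^n$ for which $\|F\|=\sup_{\xi\ne0}|F(i\xi)|/\|\xi\|^L$ is finite. This last space holds the Taylor remainders. Put
\[
 \mu_k=\sup\{|\Lambda(F)|:F\in\HH_k,\ \|F\|\le1\},\qquad\mu_{-1}=0.
\]
Then $\mu_0=|s|$, and $\mu_L\le80^{-L}$ by Lemma~\ref{lem:tail}.

Let $F\in\HH_k$ with $1\le k<L$. Apply \eqref{eq:parts} to $Z=\nabla F/k$ and use Euler's identity. This gives
\begin{equation}\label{eq:step}
 \Lambda(F)=-\alpha^{-1}\Lambda(F_-)-\sum_{j=1}^{L-k}\Lambda(F_j),
\end{equation}
where $F_-=\Delta F/k$ and
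\[
 F_j=\frac{(-1)^j}k\nabla F\cdot P_{j+1}\quad(j<L-k),\qquad F_{L-k}=\frac1k\nabla F\cdot R_{L-k+1}.
\]
Here $F_-$ has degree $k-2$ and $F_j\in\HH_{k+j}$. Lemma~\ref{lem:bernstein}, \eqref{eq:powers} and \eqref{eq:remainder} show that
\begin{equation}\label{eq:step-norms}
 \|F_-\|\le9(\kappa+k)\|F\|,\qquad\|F_j\|\le6\cdot2^j\|F\|.
\end{equation}
Therefore
\begin{equation}\label{eq:recursion}
 \mu_k\le\frac{9(\kappa+k)}\alpha\mu_{k-2}+6\sum_{j=1}^{L-k}2^j\mu_{k+j}\qquad(1\le k<L).
\end{equation}

For an integer $J\ge4$, introduce the weights
\[
 r=\frac1{40},\quad\alpha_J=\frac{27(\kappa+J+1)}{r^2},\quad
 \vartheta=\sqrt{\frac{\alpha_J}\alpha},\quad\omega_k=r^k\vartheta^{\min(k,J)},
\]
with $\omega_{-1}=0$. The choice of $r$ makes $6\sum_{j\ge1}(2r)^j<1/3$.

\begin{lemma}\label{lem:max}
There is an absolute constant $A_1$ such that the following hold whenever $J\ge4$ and $\alpha\ge A_1(\kappa+J)$. We have $J<L$, $\vartheta\le1$, and
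\begin{gather}
 80^{-L}/\omega_L\le\alpha^{-1}\exp(-\varepsilon\alpha/2),\label{eq:top}\\
 \frac{9(\kappa+k)}\alpha\omega_{k-2}+6\sum_{j=1}^{L-k}2^j\omega_{k+j}\le\frac23\,\omega_k\qquad(1\le k<L),\label{eq:super}\\
 \mu_k\le\omega_k\max\{|s|,\exp(-\varepsilon\alpha/2)\}\qquad(0\le k\le L).\label{eq:moments}
\end{gather}
\end{lemma}
\begin{proof}
For large $A_1$ we have $J<L$, $\vartheta\le1$, and $27(\kappa+L)\le r^2\alpha$; the last uses $\varepsilon<10^{-5}$. Next,
\[
 80^{-L}/\omega_L=2^{-L}\vartheta^{-J}\le2^{-\varepsilon\alpha}(\alpha/J)^{J/2}.
\]
Since $\log2>1/2$, and both $(J/\alpha)\log(\alpha/J)$ and $(\log\alpha)/\alpha$ are arbitrarily small for large $A_1$, this proves \eqref{eq:top}.

We have $\omega_{k+j}\le r^j\omega_k$, so the second term on the left of \eqref{eq:super} is at most $\omega_k/3$. For $2\le k\le J+1$, the ratio $\omega_k/\omega_{k-2}$ is at least $r^2\vartheta^2=27(\kappa+J+1)/\alpha$. For $k\ge J+2$ it equals $r^2\ge27(\kappa+L)/\alpha$. In both cases the first term is at most $\omega_k/3$ as well.

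By \eqref{eq:recursion} and \eqref{eq:super}, a positive maximum of $\mu_k/\omega_k$ over $0\le k\le L$ can occur only at $k=0$ or $k=L$. Together with \eqref{eq:top}, this gives \eqref{eq:moments}.
\end{proof}

\subsection{Positivity}
We obtain a lower bound for $s$ from a differential inequality in $\alpha$. Since $|u(i\xi)|\le|\xi|^2/2$ and $\re u(i\xi)\le0$, we can differentiate under the integral. Using \eqref{eq:parts} with $Z=z$, we find
\begin{equation}\label{eq:sprime}
 s'=\Lambda\Bigl(u+\frac n{2\alpha}\Bigr)=\Lambda\bigl(u-\tfrac12z\cdot\nabla u\bigr).
\end{equation}
The last integrand has Taylor series $\sum_{k\ge3}(-1)^k(\frac1k-\frac12)S_k$. On $i\R^n$, summing the scalar remainders over the roots shows that the remainder after degree $L-1$ is at most $(\frac1L+\frac12)\|\xi\|^L$.

The cubic term $S_3/6$ is not controlled by the quartic norm, so we remove it. Put $\zeta=\E P_2(G)$. Then $\dv P_2=2\zeta\cdot z$ and $|\zeta|\le\E\|G\|^2\le\kappa$. Applying \eqref{eq:parts} first to $Z=P_2$ and then to $Z=\zeta$ gives
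\[
 \Lambda(S_3)=-\Lambda(P_2\cdot R_2)+\frac2\alpha\Lambda(\zeta\cdot R_2).
\]
Thus \eqref{eq:sprime} becomes $s'=\Lambda(\Phi)+\alpha^{-1}\Lambda(\Psi)$, where
\[
 \Phi=u-\tfrac12z\cdot\nabla u-\tfrac16S_3-\tfrac16P_2\cdot R_2,\qquad\Psi=\tfrac13\zeta\cdot R_2.
\]
Expand both functions through degree $L-1$ and place the remainders in $\HH_L$. By \eqref{eq:powers} and \eqref{eq:remainder},
\begin{equation}\label{eq:ode}
 s'=\sum_{k=4}^L\Lambda(\Phi_k)+\frac1\alpha\sum_{k=2}^L\Lambda(\Psi_k),\qquad
 \|\Phi_k\|\le2^k,\quad\|\Psi_k\|\le2^k\kappa,
\end{equation}
with $\Phi_k,\Psi_k\in\HH_k$. The lowest terms are
\begin{equation}\label{eq:lowest}
 \Phi_4=-\tfrac14S_4+\tfrac16P_2\cdot P_2,\qquad\Psi_2=-\tfrac13\zeta\cdot P_2.
\end{equation}

Take $J=4$ in Lemma~\ref{lem:max}. As $\kappa\le\alpha_4$, equations \eqref{eq:moments} and \eqref{eq:ode} give
\[
 |s'(\alpha)|\le\frac{\alpha_4^2}{\alpha^2}\max\{|s(\alpha)|,\exp(-\varepsilon\alpha/2)\}
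 \qquad\bigl(\alpha\ge A_1(\kappa+4)\bigr).
\]
Choose an absolute $A_2\ge5A_1$ such that $\alpha_4^2/\alpha\le\varepsilon\alpha/4$ for $\alpha\ge A_2\kappa$. We claim that
\begin{equation}\label{eq:positive}
 s(\alpha)>\exp(-\varepsilon\alpha/2)\qquad(\alpha\ge A_2\kappa).
\end{equation}
By \eqref{eq:limit}, this is true for large $\alpha$. If it fails somewhere, let $\beta\ge A_2\kappa$ be the largest exponent at which equality holds. Integrating $s'/s$ from $\beta$ to infinity gives $|\log s(\beta)|\le\alpha_4^2/\beta\le\varepsilon\beta/4$, a contradiction. This proves \eqref{eq:positive}, and with it $q_\alpha(y)>0$.

Henceforth $\alpha\ge A_2(\kappa+J)$, and we write $\langle F\rangle=\Lambda(F)/s$. The bound \eqref{eq:moments} now reads
\begin{equation}\label{eq:relative}
 |\langle F\rangle|\le\omega_k\|F\|\qquad(F\in\HH_k).
\end{equation}

\subsection{The expansion}
Take $J=2N+4$. By a \emph{term} we mean an expression $\alpha^{-l}\langle F\rangle$ with $l\ge0$ and $F\in\HH_k$. Its \emph{order} is $2l+k$, and its \emph{size} is $\alpha_J^{-l}r^k\|F\|$. By \eqref{eq:relative}, a term of order at least $J$ has modulus at most $\vartheta^J$ times its size.

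Equation \eqref{eq:ode} writes $s'/s$ as a sum of terms of order at least $4$ and total size at most $1$. Whenever a term has order less than $J$ and degree $k\ge1$, replace it by means of \eqref{eq:step}. The Laplacian produces a term of the same order and smaller degree, and all the other new terms have larger order. The procedure therefore stops after finitely many replacements. By \eqref{eq:step-norms}, a replacement multiplies the size of the term replaced by at most
\[
 \frac{9(\kappa+k)}{\alpha_Jr^2}+6\sum_{j\ge1}(2r)^j\le\frac23.
\]
At the end only constants and terms of order at least $J$ remain, and their total size is at most $1$. Hence
\begin{equation}\label{eq:log-derivative}
 \biggl|\frac{s'}s-\sum_{l=2}^{N+1}\frac{b_l}{\alpha^l}\biggr|\le\Bigl(\frac{\alpha_J}\alpha\Bigr)^{N+2},\qquad|b_l|\le\alpha_J^l.
\end{equation}
The coefficient $b_l$ arises only from polynomials of degree at most $2l<J<L$. It is thus real and independent of $\alpha$ and $N$. Put $a_j=-b_{j+1}/j$. Integrating \eqref{eq:log-derivative} from $\alpha$ to infinity and using \eqref{eq:limit} proves \eqref{eq:expansion}. Taking $N=j$ gives the bound on $a_j$.

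The coefficient $b_2$ comes from applying only the Laplacian part of \eqref{eq:step} to the two polynomials \eqref{eq:lowest}. This part alone evaluates a polynomial $F$ as $\E F(iG/\sqrt\alpha)$. We conclude that
\begin{equation}\label{eq:a1}
 a_1=\tfrac14\E S_4(G)-\tfrac16\E|P_2(G)|^2-\tfrac13|\zeta|^2.
\end{equation}

\subsection{The logarithmic curvature}
Take $J=4$, so that $\vartheta^2=O(\kappa/\alpha)$, and fix a real vector $w$ with $|w|=1$. Separate estimates for the first and second moments of $w\cdot z$ would lose a factor $\kappa$. We apply the maximum principle to covariances instead.

Write $g=w\cdot R_2=\sum_{k=2}^Lg_k$, with $g_k\in\HH_k$ and $\|g_k\|\le2^k$. Put $b=\langle w\cdot z\rangle$. By \eqref{eq:parts} with $Z=w$, we have $b=-\langle g\rangle$, so $|b|\le1$ by \eqref{eq:relative}. Define
\[
 \Gamma(F)=\bigl\langle(w\cdot z-b)F\bigr\rangle,\qquad
 \gamma_k=\sup\{|\Gamma(F)|:F\in\HH_k,\ \|F\|\le1\},
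\]
and $\gamma_{-1}=0$. Differentiate \eqref{eq:inversion} twice, and then use \eqref{eq:parts} with $Z=(w\cdot z-b)w$. This gives
\begin{equation}\label{eq:variance}
 D_w^2\log q_\alpha(y)=\Gamma(w\cdot z)=-\frac1\alpha-\Gamma(g).
\end{equation}
It remains to show that $\Gamma(g)=O(\vartheta^2/\alpha)$.

We have $\gamma_0=0$. Lemma~\ref{lem:tail}, \eqref{eq:top} and \eqref{eq:positive} give $\gamma_L\le\omega_L/\alpha$. For $F\in\HH_k$ with $1\le k<L$, apply \eqref{eq:parts} to $Z=(w\cdot z-b)\nabla F/k$. The result is \eqref{eq:step} with $\Gamma$ in place of $\Lambda$ and with the additional term $-\langle D_wF\rangle/(k\alpha)$. By Lemma~\ref{lem:bernstein} and \eqref{eq:relative},
\begin{equation}\label{eq:cov-recursion}
 \gamma_k\le\frac{9(\kappa+k)}\alpha\gamma_{k-2}+6\sum_{j=1}^{L-k}2^j\gamma_{k+j}+\frac{3\mu_{k-1}}{\alpha s},
\end{equation}
and $\mu_{k-1}/s\le\omega_{k-1}\le\omega_k/(r\vartheta)$. Evaluating at an index where $\gamma_k/\omega_k$ is largest and using \eqref{eq:super}, we obtain $\gamma_k\le9\omega_k/(\alpha r\vartheta)$ for every $k$. In particular,
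\[
 \sum_{k=3}^L2^k\gamma_k=O(\vartheta^2/\alpha).
\]
The case $k=1$ of \eqref{eq:recursion} shows that $\mu_1/s=O(\vartheta^2)$. Since $\gamma_0=0$, the case $k=2$ of \eqref{eq:cov-recursion} then gives $\gamma_2=O(\vartheta^2/\alpha)$. Therefore $|\Gamma(g)|\le\sum_{k=2}^L2^k\gamma_k=O(\kappa/\alpha^2)$, and \eqref{eq:variance} proves \eqref{eq:curvature}. Taking $A$ sufficiently large finishes the proof of Theorem~\ref{thm:main}.\qed

\section{Consequences of the expansion}\label{sec:consequences}
\subsection{The extremal values of the first coefficient}
The fourth power sum can exceed $S_2^2/2$ only when one root dominates, and then the third power sum is large too.

\begin{lemma}\label{lem:roots}
If $G'$ is a standard Gaussian vector in a subspace of $\R^n$ of dimension $d\ge1$, then
\[
 \E S_4(G')\le\frac{d(d+2)}2+\frac{\E S_3(G')^2}{2(d+4)}.
\]
\end{lemma}
\begin{proof}
We first show that $S_4\le\frac12(1+S_3^2)$ when $S_2=1$. Let $a$ be the largest modulus of a root, and put $b=\sqrt{1-a^2}$. If $a^2\le\frac12$, then $S_4\le a^2\le\frac12$. Otherwise $a>b$, and
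\[
 S_4\le a^4+b^4=\tfrac12+\tfrac12(a^2-b^2)^2,\qquad
 |S_3|\ge a^3-b^3=(a-b)(1+ab).
\]
Since $1+ab\ge a+b$, the claim follows. Now integrate in polar coordinates, using $\E|G'|^4=d(d+2)$ and $\E|G'|^6=(d+4)\E|G'|^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $T$ be the symmetric tensor of $S_3$, and let $\tau$ be its squared Frobenius norm. Then $\zeta_k=\sum_jT_{jjk}$, and Wick's formula gives
\[
 \E|P_2(G)|^2=2\tau+|\zeta|^2,\qquad\E S_3(G)^2=6\tau+9|\zeta|^2.
\]
With $U=\E S_4(G)$ and $V=\E S_3(G)^2$, formula \eqref{eq:a1} becomes
\[
 a_1=\frac U4-\frac V{18},
\]
in agreement with \cite[Proposition~12.2]{Wei}.

For the upper bound, put $d=n-1$ and recall that $|e|^2=m$ and $e\cdot x=S_1(x)$. Write $G=te+G'$, where $G'$ is standard Gaussian in $e^\perp$ and $t$ is an independent Gaussian of variance $1/m$. The roots of $G$ are those of $G'$ shifted by $t$, and $S_1(G')=0$. Expanding the power sums gives
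\[
 U=\E S_4(G')+\frac{6d+3}m,\qquad V=\E S_3(G')^2+\frac{9d^2+36d+15}m.
\]
Thus
\[
 a_1=\frac{\E S_4(G')}4-\frac{\E S_3(G')^2}{18}-\frac{6d^2+6d+1}{12m}.
\]
Since $8(d+4)>18$, Lemma~\ref{lem:roots} bounds the first two terms together by $d(d+2)/8$. This is the upper bound in \eqref{eq:a1-range}. Equality holds for
\begin{equation}\label{eq:extremal}
 p=x_0^{m-2}(x_0^2-x_1^2-\cdots-x_{n-1}^2),\qquad e=(1,0,\ldots,0),
\end{equation}
because every nonzero vector in $e^\perp$ then has exactly two nonzero roots, and they are opposite.

For the lower bound, pair $T$ with the tensor whose entries are $\zeta_iI_{jk}+\zeta_jI_{ik}+\zeta_kI_{ij}$. The pairing is $3|\zeta|^2$, and this tensor has squared norm $3(n+2)|\zeta|^2$. Hence $3|\zeta|^2\le(n+2)\tau$. Together with $|P_2|^2\le S_4$, this gives
\[
 V\le\frac{9(n+4)}{n+8}\bigl(2\tau+|\zeta|^2\bigr)\le\frac{9(n+4)}{n+8}\,U.
\]
Substitution in Lemma~\ref{lem:roots}, with $G'=G$, yields $U\le n(n+2)(n+8)/(2n+7)$. It follows that
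\[
 a_1\ge-\frac{nU}{4(n+8)}\ge-\frac{n^2(n+2)}{4(2n+7)}.
\]

The last quantity exceeds $-(n^2-1)/8$, because $3n^2-2n-7>0$ for $n\ge2$. Letting $m\to\infty$ in \eqref{eq:extremal}, we see that $\sup_{p,e}|a_1|=(n^2-1)/8$. Now \eqref{eq:sharp} follows from \eqref{eq:expansion} with $N=1$ and $\kappa\le n+1$.
\end{proof}

\subsection{The dual variety}
\begin{proof}[Proof of Theorem~\ref{thm:dual}]
For $x$ in a dense open set, each $\lambda_j$ is analytic near $x$ and is a simple root of $t\mapsto h(x-te)$ for an irreducible factor $h$ of $p$; see \cite[Section~6.2]{Wei}. Implicit differentiation gives $\nabla\lambda_j=\nabla h/D_eh$, evaluated at $x-\lambda_je$. So $\nabla\lambda_j$ takes its values in an affine chart of the dual variety, and $D^2\lambda_j$ has rank at most $\delta$.

Let $t>0$ be different from every $|\lambda_j(x)|$, and put $\phi_t(\lambda)=\frac12(|\lambda|-t)_+^2$. Then
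\[
 D^2T_{\phi_t}(x)=\sum_{|\lambda_j|>t}\bigl(\nabla\lambda_j\nabla\lambda_j^{\mathsf T}+\phi_t'(\lambda_j)D^2\lambda_j\bigr).
\]
Each summand has rank at most $\delta+1$. By \eqref{eq:DK}, the whole sum lies between $0$ and $I$, since $\phi_t'$ is nondecreasing and $1$-Lipschitz. Therefore
\[
 \Delta T_{\phi_t}(x)\le(\delta+1)\,\#\{j:|\lambda_j(x)|>t\}.
\]
The identity $\lambda^4=24\int_0^\infty t\phi_t(\lambda)\,dt$ may be differentiated twice under the integral. It gives $\Delta S_4(x)\le12(\delta+1)|x|^2$, first on the dense open set and then everywhere. By Gaussian integration by parts and homogeneity,
\[
 \E S_4(G)=\tfrac14\E\Delta S_4(G)\le3n(\delta+1).
\]

For $\alpha>A\sqrt{3n(\delta+1)}$, Theorem~\ref{thm:main} now applies at every saddle, and the lower bound in \eqref{eq:curvature} is positive definite. The kernel is continuous, supported in $K$, and positive on $\operatorname{int}K$. Its Laplace transform $p^{-\alpha}$ is therefore completely monotone.
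\end{proof}

\section{Examples}\label{sec:examples}
\subsection{Lorentz polynomials}
Let $p=x_0^2-x_1^2-\cdots-x_{n-1}^2$ and $\alpha>(n-2)/2$. On $\operatorname{int}K$ the kernel is a constant multiple of $p(y)^{\alpha-n/2}$ \cite[Proposition~5.6]{SS}. Hence
\[
 -D^2\log q_\alpha(y)=\Bigl(1-\frac n{2\alpha}\Bigr)\frac{H_p(e)^{-1}}\alpha.
\]
The curvature error is exactly $n/(2\alpha)$, and strict log-concavity requires $\alpha>n/2$. By \cite[Section~4.4]{Wei},
\[
 \frac{q_\alpha(y)}{Q_\alpha(y)}=\frac{2\pi\alpha^{2\alpha-n/2}\exp(-2\alpha)}{\Gamma(\alpha)\Gamma(\alpha+1-n/2)},
\]
where $\Gamma$ now denotes the gamma function. Stirling's series expresses the coefficients through Bernoulli polynomials:
\[
 a_j=(-1)^j\,\frac{B_{j+1}(0)+B_{j+1}(1-n/2)}{j(j+1)}.
\]
For each fixed $j$ this has order $n^{j+1}$ as $n\to\infty$. So the powers of $\kappa$ in Theorem~\ref{thm:main} cannot be lowered. The value $a_1=-(3n^2-6n+4)/24$ also shows that the lower bound in \eqref{eq:a1-range} is sharp up to $O(n)$.

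The coefficients $a_j$ add under products in disjoint sets of variables. A product of Lorentz polynomials in blocks of $\delta+2$ variables has dual dimension $\delta$ and
\[
 a_1=-\frac n{\delta+2}\cdot\frac{3(\delta+1)^2+1}{24}.
\]
Thus the logarithmic error $O(n(\delta+1)/\alpha)$ given by Theorem~\ref{thm:dual} has the right order for every $\delta$.

\subsection{Products of linear forms}
When $\delta=0$, Theorem~\ref{thm:dual} bounds the relative curvature error by $O(\sqrt n/\alpha)$. We show that this order is attained.

First let $p$ and $e$ be arbitrary and fixed. Integration by parts against the field $gw$ turns \eqref{eq:variance} into
\[
 -\alpha D_w^2\log q_\alpha(y)=1-\langle D_wg\rangle-\alpha\bigl(\langle g^2\rangle-\langle g\rangle^2\bigr).
\]
We have $D_wg=-2P_2(w)\cdot z+\frac14D_w^2S_4+\cdots$, and $\langle P_2(w)\cdot z\rangle=-\langle P_2(w)\cdot R_2\rangle$ by \eqref{eq:parts}. Dominated convergence, as in \eqref{eq:limit}, shows that the right side is $1+c(w)/\alpha+o(1/\alpha)$ as $\alpha\to\infty$, where
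\begin{equation}\label{eq:c}
 c(w)=\tfrac14\E D_w^2S_4(G)-\Var\bigl(w\cdot P_2(G)\bigr)-2\zeta\cdot P_2(w).
\end{equation}

Now let $p$ be the product of the coordinates on a subspace $E\subset\R^m$ containing $e=\mathbf1$, and let $\Pi$ be the orthogonal projection onto $E$. The roots of a vector are its coordinates. The first two terms of \eqref{eq:c} have modulus at most $3$ and $2$. Moreover, $\zeta=\Pi\sigma$ with $\sigma=(\Pi_{jj})_j$, and $\zeta\cdot P_2(w)=\sum_jw_j^2\zeta_j$.

Take $E_0=\{(t_1,t_2,x,x',x'):t_1,t_2\in\R,\ x,x'\in\R^k\}$ and $E=E_0\cap v^\perp$, where
\[
 v=\Bigl(1,\,-1,\,-\frac{\mathbf1}{\sqrt k},\,\frac{\mathbf1}{2\sqrt k},\,\frac{\mathbf1}{2\sqrt k}\Bigr),\qquad|v|^2=\frac72.
\]
Then $n=2k+1$. Put $\sigma_0=(1,1,\mathbf1,\frac12\mathbf1,\frac12\mathbf1)\in E_0$. We have $|\sigma-\sigma_0|=O(1)$ and $v\cdot\sigma_0=-\sqrt k/2$, so $\zeta_j=\sqrt k\,v_j/7+O(1)$ uniformly in $j$. Let $w$ be the unit vector in the direction $\Pi(1,0,\ldots,0)$. Then $\sum_jw_j^2v_j=\frac35+O(k^{-1/2})$, and \eqref{eq:c} gives
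\[
 c(w)=-\frac6{35}\sqrt k+O(1).
\]
The order $\kappa/\alpha$ in \eqref{eq:curvature} is therefore attained both when $\kappa$ has order $n$ and when it has order $\sqrt n$.

\end{document}
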